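\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\title[3-folds of Albanese dimension two]{The minimal volume of 3-folds of general type with Albanese dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{op}[thm]{Open problem}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We prove that a nonsingular projective 3-fold $V$ of general type whose Albanese image is a surface has canonical volume at least $6$, and that this value is attained. The main tool is a restriction inequality for fibrations carrying twisted holomorphic 2-forms. As an application, every 3-fold of general type satisfies $\Vol(V)\geq 6(q(V)-1)$. This Noether type inequality for 1-forms is optimal for each $q\geq 2$.
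\end{abstract}
\maketitle

\section{\bf Introduction}

A basic theme in the geography of varieties of general type is that holomorphic forms force the canonical volume to be large. For 1-forms on surfaces this is expressed by Debarre's inequality $K^2\geq 2q$ \cite{Deb}. In every dimension, M. Chen and Z. Jiang \cite{CJ} showed that the volume is bounded from below by a linear function of the irregularity. The size of the volume also depends on the {\it Albanese dimension}, that is, the dimension of the image of the Albanese map. This article deals with the following:

\begin{op}\label{op}
Let $V$ range over nonsingular projective 3-folds of general type.
\begin{itemize}
\item[i.] Determine the least value of $\Vol(V)$ in Albanese dimension two.
\item[ii.] Determine the least value of $\Vol(V)$ for each given $q(V)\geq 2$.
\end{itemize}
\end{op}

The closest earlier results are these.

\begin{thm}\label{known}
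Let $V$ be a nonsingular projective 3-fold of general type.
\begin{itemize}
\item[1.] {\rm (Z. Jiang \cite{Jiang})} If $q(V)>0$, then $\Vol(V)\geq\frac38$. If $V$ has Albanese dimension three, then $\Vol(V)\geq 12$, which is optimal.
\item[2.] {\rm (T. Zhang \cite{Zh2})} If $V$ has Albanese dimension two and a connected component of the general Albanese fiber has genus $g$, then
$$\Vol(V)\geq \frac{12(g-1)}{g+1}\,\chi(\omega_V).$$
\item[3.] {\rm (Chen--Jiang \cite{CJ})} $\Vol(V)\geq 2(q(V)-3)$.
\end{itemize}
\end{thm}

In Albanese dimension two, Zhang's inequality gives $\Vol(V)\geq4$ when $\chi(\omega_V)>0$, and it says nothing when $\chi(\omega_V)=0$. We answer both parts of Problem \ref{op}.

\begin{thm}\label{M1} (=Theorem \ref{alb2})
Let $V$ be a nonsingular projective 3-fold of general type with Albanese dimension two. Then
$$\Vol(V)\geq\max\{6,\ 12(q(V)-2)\}.$$
\end{thm}

\begin{thm}\label{M2} (=Theorem \ref{q})
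Every nonsingular projective 3-fold $V$ of general type satisfies
$$\Vol(V)\geq 6(q(V)-1).$$
\end{thm}

Both theorems are optimal for every $q\geq2$.

\begin{exmp}\label{ex}
Let $F$ be a minimal surface with $p_g=q=1$ and $K_F^2=2$. Its Albanese fibers have genus $2$ (see \cite{Cat}). Let $\iota$ be the involution of $F$ which is hyperelliptic on these fibers.
\begin{itemize}
\item[(1)] Let $C$ be a curve of genus $2$ with an involution $j$ such that $C/j$ is elliptic. The quotient $(F\times C)/(\iota,j)$ has only singularities of types $\frac12(1,1,0)$ and $\frac12(1,1,1)$, which are canonical. A resolution has $q=2$, Albanese dimension two and volume $\frac12\cdot3\cdot2\cdot2=6$.
\item[(2)] If $C$ has genus $q-1\geq2$, then $F\times C$ has irregularity $q$, Albanese dimension two and volume $12(q-2)$.
\item[(3)] If $S$ is a minimal surface with $K_S^2=1$ and $C$ has genus $q\geq2$, then $S\times C$ has irregularity $q$ and volume $6(q-1)$.
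\end{itemize}
\end{exmp}

The essential case is that of a fibration onto an abelian surface. The remaining cases of both theorems are obtained by combining known results. When $\chi(\omega_V)=0$, we find a fibration onto an elliptic curve and a bundle of twisted 2-forms of positive degree on that curve. Subsheaves of $\Omega^2$ were already used to bound volumes in \cite{CJ}. The difficulty here is that a bundle of rank $r$ may have slope as small as $\frac1r$. We compensate by extending log pluricanonical forms from the general fiber, with poles along the curve where two of the 2-forms become dependent. The passage from an extension theorem to a comparison of nef divisors follows the canonical restriction inequality of Chen--Chen \cite[Lemma 2.1]{CC}.

Section 2 collects the quoted results and proves an extension lemma. Section 3 concerns surfaces with twisted 1-forms. The volume estimate by means of 2-forms is in Section 4. Theorems \ref{M1} and \ref{M2} are proved in Sections 5 and 6.

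\medskip
The ground field is $\mathbb C$. We use these conventions:
\begin{itemize}
\item[$\circ$] a fibration is a surjective morphism with connected fibers;
\item[$\circ$] $\sim_{\bQ}$ and $\equiv$ stand for $\bQ$-linear and numerical equivalence;
\item[$\circ$] an element $Q$ of $\Pic^0$ carries its flat unitary structure, and its pull-backs are again written $Q$.
\end{itemize}

\section{\bf Preliminaries}

\subsection{The setting}
Given a 3-fold $V$ of general type, let $X$ be a minimal model and let $\pi\colon X'\to X$ be a resolution. We replace $X'$ by higher models when necessary. Put $K:=\pi^*K_X$, so that $K$ is nef and $\Vol(V)=K^3$. Any morphism from $X'$ to an abelian variety factors through $X$.

For a nonsingular projective $n$-fold $Z$ and $Q\in\Pic^0(Z)$, the hard Lefschetz theorem with unitary coefficients gives
\begin{equation}\label{HL}
H^0(Z,\Omega_Z^{n-1}\otimes Q)\cong H^1(Z,\omega_Z\otimes Q).
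\end{equation}
We also use Koll\'ar's theorems \cite{Kol}. For a fibration $f\colon Z\to Z_1$ of nonsingular projective varieties and a torsion element $Q$, the sheaves $R^if_*(\omega_Z\otimes Q)$ are torsion free and their Leray spectral sequence degenerates. Moreover $R^{\dim Z-\dim Z_1}f_*\omega_Z=\omega_{Z_1}$.

\subsection{Known results}

\begin{thm}\label{ineq}
Let $Z$ be a nonsingular projective $n$-fold.
\begin{itemize}
\item[(1)] {\rm (Kawamata \cite{Kaw})} If $Z\to Z_1$ is a fibration whose nonsingular base $Z_1$ and general fiber $F$ are of general type, then
$$\Vol(Z)\geq\binom{n}{\dim Z_1}\Vol(Z_1)\Vol(F).$$
\item[(2)] {\rm (Debarre \cite{Deb})} If $Z$ is an irregular surface of general type, then $\Vol(Z)\geq2p_g(Z)\geq2q(Z)$.
\item[(3)] {\rm (\cite{Par,Bar,Zh1})} If $Z$ is of general type and of maximal Albanese dimension, then $\Vol(Z)\geq2\,n!\,\chi(\omega_Z)$. When $n=2$, equality implies $q(Z)=2$ {\rm (\cite{BPS1,LZ})}.
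\item[(4)] {\rm (\cite{Bar,BPS2})} Let $Z\to A$ be a morphism to an abelian variety, generically finite onto its image. If a line bundle $L$ satisfies $h^0(L\otimes P)>0$ for general $P\in\Pic^0(A)$, then $\Vol(L)\geq n!$.
\end{itemize}
\end{thm}

Set $V^i(\omega_Z):=\{P\in\Pic^0(Z)\mid H^i(\omega_Z\otimes P)\neq0\}$.

\begin{thm}\label{GV}
Let $Z$ be a nonsingular projective $n$-fold.
\begin{itemize}
\item[(1)] {\rm (\cite{CJ0,PPS})} For a morphism $f\colon Z\to A$ to an abelian variety,
$$f_*\omega_Z\cong\bigoplus_i Q_i\otimes p_i^*\cN_i.$$
Here $Q_i\in\Pic^0(A)$ is torsion, $p_i\colon A\to A_i$ is a quotient with connected fibers, and $\cN_i\neq0$ is M-regular. In particular $\cN_i$ is ample {\rm (\cite{Deb2})}, and $h^0(\cN_i)\geq\chi(\cN_i)>0$.
\item[(2)] {\rm (\cite{GL,Sim})} Every component of $V^i(\omega_Z)$ has the form $Q+\Pic^0(A_1)$, with $Q$ torsion and $A_1$ a quotient of the Albanese variety. The image of $Z$ in $A_1$ has dimension at most $n-i$.
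\item[(3)] {\rm (Pareschi--Popa \cite{PP})} If $Z$ has maximal Albanese dimension, then $\chi(\omega_Z)\geq\min_{i>0}\{\operatorname{codim}V^i(\omega_Z)-i\}$.
\item[(4)] {\rm (Pareschi \cite{Pa})} Suppose that $Z$ has maximal Albanese dimension, $q(Z)>n$, $\chi(\omega_Z)=1$ and $\operatorname{codim}V^i(\omega_Z)>i+1$ for $0<i<n$. Then $Z$ is birational to a theta divisor of a principally polarized abelian variety.
\end{itemize}
\end{thm}

\subsection{An extension lemma}
Let $h\colon X'\to E$ be a fibration onto an elliptic curve, with fibers $F_b$. Put
$$N:=\sum_{b\in E}\big(F_b-(F_b)_{\rm red}\big).$$
The positivity of $K_{X'}-N$ is well known (see Campana--P\u aun \cite{CP}). We need it in the following form.

\begin{lem}\label{ext}
Let $\Theta$ be a $\bQ$-divisor on $X'$ with simple normal crossing support, coefficients in $[0,1]$ and no vertical component. There is a divisor $B$ on $E$ such that, for every sufficiently divisible $m>0$ and a general fiber $F$, the restriction
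$$H^0\big(X',m(K_{X'}-N+\Theta)+h^*B\big)\longrightarrow H^0\big(F,m(K_F+\Theta|_F)\big)$$
is surjective.
\end{lem}

\begin{proof}
Choose a finite cover $E_1\to E$ whose ramification indices over each $b$ are divisible by all multiplicities of $F_b$. Let $X_1$ be the normalization of $X'\times_EE_1$, and let $u\colon X_1\to X'$ be the projection. The fibers of $X_1\to E_1$ are reduced. Hence the Hurwitz formula gives
$$K_{X_1/E_1}=u^*(K_{X'}-N).$$
Take a log resolution $X_2\to X_1$ which is an isomorphism over the general point of $E_1$. Let $\Theta_2$ be the strict transform of $u^*\Theta$. Then $(X_2,\Theta_2)$ is log canonical. By the weak positivity theorem for log canonical pairs \cite[Theorem 1.1]{Fuj}, the direct image of $\OO(m(K_{X_2/E_1}+\Theta_2))$ is a nef vector bundle on $E_1$.

A nef bundle twisted by a divisor of degree greater than $2g(E_1)-2$ has no $H^1$. So we can fix $B$, independently of $m$, such that the sections of this bundle twisted by the pull-back of $B$ take arbitrary values at the points over a general $b\in E$. Given a section on $F=F_b$, prescribe it at one of these points and prescribe zero at the others. Push the resulting section down to $X_1$ and take its trace under $u$. This is the required extension.
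\end{proof}

\section{\bf Surfaces with twisted 1-forms}

In this section $F$ is a nonsingular projective surface of general type with the following data:
\begin{quote}
($\sharp$) a fibration $F\to E'$ onto an elliptic curve, a torsion element $Q\in\Pic^0(E')$, and a subspace $U\subset H^0(F,\Omega_F^1\otimes Q)$ of dimension $r\geq1$. If $Q$ is trivial, then $U$ does not contain the pull-back $dz$ of a nonzero 1-form on $E'$.
\end{quote}
Let $\sigma\colon F\to F_0$ be the minimal model. Put $K_0:=\sigma^*K_{F_0}$, $v:=K_0^2$ and $\chi:=\chi(\OO_F)\geq1$. We call $U$ {\it isotropic} if $\eta\wedge\eta'=0$ for all $\eta,\eta'\in U$.

Let $n$ be the order of $Q$, and let $\tilde F\to F$ be the cyclic \'etale cover of degree $n$ defined by $Q$. On $\tilde F$, the space $U$ and the form $dz$ span a space of 1-forms of dimension $r+1$. The surface $\tilde F$ is fibered over the corresponding cover of $E'$, so a 1-form $\eta$ with $\eta\wedge dz=0$ is a constant multiple of $dz$. Thus $\tilde F$ has maximal Albanese dimension.

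\begin{lem}\label{v}
Assume $(\sharp)$. Then
\begin{itemize}
\item[(1)] $v\geq4r$ if $U$ is isotropic;
\item[(2)] $v\geq3r-1$ in any case.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $F=F_0$. Theorem \ref{ineq}(3), applied to $\tilde F$, gives $v\geq4\chi\geq4$. The first inequality is strict when $r\geq2$, because then $q(\tilde F)\geq3$. This proves (1) for $r=1$ and (2) for $r\leq2$.

\medskip
\noindent{\bf Proof of (1) for $r\geq2$.}
By the Castelnuovo--de Franchis theorem, $U$ is pulled back by a fibration $\tilde F\to\tilde B$. The Galois group of $\tilde F/F$ acts on $U$ by a faithful character, so it acts faithfully on $\tilde B$. Let $B$ be the quotient curve. The fibrations $\tilde F\to\tilde B$ and $F\to B$ have the same fiber genus $\gamma\geq2$.

If the action on $\tilde B$ is free, then $r\leq g(B)$. Theorem \ref{ineq}(1) gives $v\geq8(r-1)$.

Otherwise $F\to B$ has a multiple fiber, since $\tilde F\to F$ is \'etale. A fibration of genus $2$ has no multiple fiber, so $\gamma\geq3$. Ratios of elements of $U$ are functions on $B$, and hence $2g(\tilde B)-2\geq n(r-1)$. Therefore
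$$nv\geq8(\gamma-1)(g(\tilde B)-1)\geq8n(r-1).$$
In both cases $v\geq8(r-1)\geq4r$.

\medskip
\noindent{\bf Proof of (2) for $r\geq3$.}
The Riemann--Roch formula and (\ref{HL}) give
$$l:=h^0(K_F+Q)\geq\chi+r.$$
When $Q$ is trivial, this uses $q(F)\geq r+1$.

Suppose that $|K_F+Q|$ maps $F$ onto a surface. A nondegenerate surface in $\bP^{l-1}$ imposes at least $3l-3$ conditions on quadrics. Hence
$$v+\chi=h^0(2K_F+2Q)\geq3(\chi+r)-3,$$
and so $v\geq3r-1$.

Suppose instead that $|K_F+Q|$ is composed with a pencil, with general irreducible member $\Gamma$. Then $v\geq(l-1)(K_F\cdot\Gamma)\geq r(K_F\cdot\Gamma)$, so we may assume $(K_F\cdot\Gamma)\leq2$. Since $v\geq5$, the Hodge index theorem gives $\Gamma^2=0$. The pencil is therefore a fibration $F\to B$ of genus $2$.

Twisted holomorphic 1-forms are closed. If such a form pulls back to zero on one smooth fiber, it does so on all smooth fibers. Its restriction to each of them is then a section of the conormal bundle twisted by $Q$, that is, of $Q|_\Gamma$. If $Q|_\Gamma$ were nontrivial, we would get $r\leq h^0(K_\Gamma+Q)=1$. So $Q|_\Gamma$ is trivial. As there are no multiple fibers, $Q$ comes from some $Q_B\in\Pic^0(B)$, and
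$$h^0(\Omega_F^1\otimes Q)\leq2+h^0(K_B+Q_B).$$
Whether or not $Q$ is trivial, this yields $g(B)\geq r-1$. By Theorem \ref{ineq}(1), $v\geq8(r-2)\geq3r-1$.
\end{proof}

\begin{lem}\label{log}
Assume $(\sharp)$, and let $D\in|K_F+2Q|$ have simple normal crossing support. There is a nef divisor $P_0$ on $F$ such that $K_F+D_{\rm red}-P_0$ is effective and
$$(K_0\cdot P_0)\geq v+r+1,\qquad P_0^2\geq v+3r+1.$$
\end{lem}

\begin{proof}
The divisor $D_0:=\sigma^*\sigma_*D\equiv K_0$ is nef and big. Its support $Y'=\bigcup Y_i$ is contained in $D_{\rm red}$. Both $Y'$ and its preimage in $\tilde F$ are connected.

\medskip
\noindent{\bf Claim.} $p_a(Y')\geq r+1$.

Let $0\neq\eta\in H^0(\Omega_F^1\otimes Q)$. The class of $i\eta\wedge\bar\eta$ is nef and nonzero, so it meets $D_0$ positively by the Hodge index theorem. Therefore the map
$$H^0(F,\Omega_F^1\otimes Q)\longrightarrow\bigoplus_iH^0(Y_i,K_{Y_i}+Q)$$
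is injective. If $Q$ is trivial, the source has dimension at least $r+1$, so $\sum g(Y_i)\geq r+1$. If $Q$ is nontrivial on some $Y_i$, that summand has dimension $g(Y_i)-1$, and again $\sum g(Y_i)\geq r+1$. In the remaining case $\sum g(Y_i)\geq r$, and $Y'$ has a nontrivial connected \'etale cover which splits over every component. The dual graph of $Y'$ then contains a cycle. The Claim follows.

\medskip
Remove from $Y'$, one at a time, rational components which meet the rest in a single point. We reach a connected curve $Y$ with $p_a(Y)\geq r+1$, such that $K_F+Y$ has nonnegative degree on each component of $Y$.

Put $k:=(K_0\cdot Y)$ and $Y_0:=\sigma_*Y$. The arithmetic genus does not decrease under blowing down. By the Hodge index theorem,
$$2r\leq2p_a(Y_0)-2=k+Y_0^2\leq k+\frac{k^2}{v}.$$
Lemma \ref{v} gives $v>r$. Hence $k\geq r+1$.

Now contract $(-1)$-curves disjoint from $Y$ until none is left, and call the resulting surface $F_1$. A curve negative for $K_{F_1}+Y$ is not a component of $Y$, so it would be a $(-1)$-curve disjoint from $Y$. Thus $K_{F_1}+Y$ is nef. Let $P_0$ be its pull-back to $F$. Then $(K_0\cdot P_0)=v+k$. Since $F_1$ dominates $F_0$, we also have
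$$P_0^2=(P_0\cdot K_{F_1})+2p_a(Y)-2\geq(P_0\cdot K_0)+2r.$$
This gives both inequalities.
\end{proof}

\section{\bf The lower bound of $K^3$ in terms of 2-forms}\label{forms}

Let $f\colon X'\to A$ be a fibration onto an abelian surface. Let $p\colon A\to E$ be a quotient onto an elliptic curve with connected fibers. Set $h:=p\circ f$, and let $F$ be a general fiber of $h$. Fix a torsion element $Q\in\Pic^0(A)$ which is either trivial, or nontrivial on the fibers of $p$.

Denote by $ds$ the pull-back of a nonzero 1-form on $E$, and put
$$\cG:=\ker\big(\wedge\,ds\colon\Omega^2_{X'}\to\omega_{X'}\big).$$
The divisorial zero locus of $ds$ is $N$. So $\Omega_{X'}^2/\cG$ agrees with $\omega_{X'}(-N)$ in codimension one, and
\begin{equation}\label{det}
\det\cG=\OO_{X'}(K_{X'}+N),\qquad\cG|_F=ds\otimes\Omega_F^1.
\end{equation}
The vector bundle $h_*(\cG\otimes Q)$ does not depend on the model $X'$.

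\begin{thm}\label{2forms}
If $h_*(\cG\otimes Q)$ has a subbundle of positive degree, then $K^3\geq6$.
\end{thm}

Let $\cF$ be the first step of the Harder--Narasimhan filtration of this bundle. It is semistable of some rank $r$, and its slope satisfies
\begin{equation}\label{slope}
\mu\geq\frac1r.
\end{equation}
By (\ref{det}), its general fiber is a subspace $U\subset H^0(F,\Omega_F^1\otimes Q)$ of dimension $r$.

These data satisfy $(\sharp)$, with $E'$ the corresponding fiber of $p$. Only the case of trivial $Q$ needs a check. Cup product with an ample class gives a map $f_*\Omega^2_{X'}\to R^1f_*\omega_{X'}=\OO_A$, and hence a map $h_*\cG\to\OO_E$. This map sends $ds\wedge dz$ to a nonzero constant. It vanishes on $\cF$ because $\mu>0$. Thus $dz\notin U$.

We keep the notation of Section 3 for $F$. Since $h$ factors through $X$, we have $K|_F\sim_{\bQ}K_0$ (cf. \cite[Lemma 2.1(i)]{CC}).

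\begin{lem}\label{ss}
$K^3\geq\frac32\mu v$.
\end{lem}

\begin{proof}
Let $\mathcal I$ be the image of $h^*\cF\to\Omega^2_{X'}\otimes Q$, and let $\rho$ be its rank. The bundle $\bigwedge^\rho\cF$ is semistable of slope $\rho\mu$, and its pull-back maps nontrivially to $\det\mathcal I$. Hence $c_1(\mathcal I)-\rho\mu F$ is pseudo-effective.

By Guenancia \cite[Theorem A]{Gue}, the tangent sheaf of the canonical model of $X$ is semistable with respect to the canonical class. So is the sheaf of reflexive 2-forms, which is a twist of it and has slope $\frac23K^3$. Pushing $\mathcal I$ down to the canonical model, we obtain
$$\rho\mu v=\rho\mu(K^2\cdot F)\leq(K^2\cdot c_1(\mathcal I))\leq\tfrac23\rho K^3.$$
\end{proof}

\begin{prop}\label{restr}
If $U$ is not isotropic, then
$$K^3\geq\frac\mu4(7v+5r+3).$$
\end{prop}

\begin{proof}
{\bf 1.} By (\ref{det}), the exterior product gives a nonzero map
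$$h^*{\textstyle\bigwedge^2}\cF\longrightarrow\OO_{X'}(K_{X'}+N+2Q).$$
After blowing up $X'$, its image is a line bundle $\OO(M)$, and
$$K_{X'}+N+2Q\sim M+Z,$$
where $Z$ is effective and its horizontal part has simple normal crossing support $\Delta$. Since $\bigwedge^2\cF$ is semistable of slope $2\mu$, the divisor $M-2\mu F$ is nef.

The system $|M|_F|$ is free. Take a general member $M_1$, which may be zero, and put $D:=M_1+Z|_F\in|K_F+2Q|$. Then $D_{\rm red}=M_1+\Delta|_F$ has simple normal crossings. Let $P_0$ be the divisor attached to $D$ by Lemma \ref{log}.

\medskip
\noindent{\bf 2.} Fix a rational $\varepsilon>0$. Choose an ample $\bQ$-divisor $H$ such that $2\varepsilon K_{X'}-H$ is big. Choose a general effective $\Delta'\sim_{\bQ}M-2\mu F+H$ with small coefficient, so that $\Theta:=\Delta+\Delta'$ satisfies the hypotheses of Lemma \ref{ext}. Then
\begin{equation}\label{sum}
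2\big((1+\varepsilon)K_{X'}-\mu F\big)\sim_{\bQ}(K_{X'}-N+\Theta)+(Z-\Delta)+(2\varepsilon K_{X'}-H).
\end{equation}
On a general fiber,
$$K_F+\Theta|_F\sim_{\bQ}K_F+D_{\rm red}+H|_F,$$
which is the sum of the ample divisor $P_0+H|_F$ and an effective divisor.

Take $m$ large and divisible. Then $m(2\varepsilon K_{X'}-H)-h^*B$ is linearly equivalent to an effective divisor, where $B$ comes from Lemma \ref{ext}. That lemma and (\ref{sum}) show that the restriction of
$$\big|2m((1+\varepsilon)K_{X'}-\mu F)\big|$$
to a general fiber contains the free system $|m(P_0+H|_F)|$ plus a fixed divisor.

Pass to a model on which the moving part of the displayed system is free, and write this moving part as $2mL$. Then $L$ is nef, and $L|_F-\frac12P_0$ is pseudo-effective. The free system $|2m(L+\mu F)|$ is, up to a fixed divisor, contained in a pluricanonical system. Hence, with $K_\varepsilon:=(1+\varepsilon)K$, the divisor $K_\varepsilon-L-\mu F$ is pseudo-effective.

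\medskip
\noindent{\bf 3.} As in Xiao's method \cite{Xiao}, intersect the last divisor with $K_\varepsilon^2+K_\varepsilon L+L^2$. This gives
\begin{align*}
K_\varepsilon^3&\geq L^3+\mu\,(K_\varepsilon^2+K_\varepsilon L+L^2)\cdot F\\
&\geq\mu\Big(v+\tfrac12(K_0\cdot P_0)+\tfrac14P_0^2\Big).
\end{align*}
Insert the estimates of Lemma \ref{log} and let $\varepsilon$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2forms}]
If $U$ is isotropic, then Lemma \ref{v}(1), Lemma \ref{ss} and (\ref{slope}) give $K^3\geq\frac32\cdot\frac1r\cdot4r=6$. Otherwise $r\geq2$. Lemma \ref{v}(2) and Proposition \ref{restr} then give
$$K^3\geq\frac{7(3r-1)+5r+3}{4r}=\frac{13}2-\frac1r\geq6.$$
\end{proof}

\section{\bf Threefolds of Albanese dimension two}

\subsection{Fibrations onto an abelian surface}
Let $f\colon X'\to A$ be a fibration onto an abelian surface, with general fiber of genus $g\geq2$. The sheaf $\cV:=f_*\omega_{X'}$ is torsion free of rank $g$. By Theorem \ref{GV}(1), it is nef and $\chi(\cV)\geq0$. Since $R^1f_*\omega_{X'}=\OO_A$, we have $\chi(\omega_{X'})=\chi(\cV)$.

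\begin{prop}\label{chi0}
If $\chi(\cV)=0$, then $K^3\geq6$.
\end{prop}

\begin{proof}
Let $C\subset A$ be a general very ample curve, and let $T$ be its preimage in $X$. Then $T$ is a nonsingular surface, and $K_{T/C}=K_X|_T$ is nef and big. Noether's formula gives
$$0<K_{T/C}^2\leq12(c_1(\cV)\cdot C).$$
So $\cV$ is not a sum of torsion line bundles. As $\chi(\cV)=0$, no summand in Theorem \ref{GV}(1) has $\dim A_i=2$. Thus $\cV$ has a summand $Q^{-1}\otimes p^*\cN$, where $p\colon A\to E$ is an elliptic quotient and $\cN$ is an ample bundle. If $Q$ is trivial on the fibers of $p$, we absorb it into $\cN$. We are now in the setting of Section \ref{forms}.

For every $P\in\Pic^0(E)$,
$$H^1(X',\omega_{X'}\otimes Q\otimes P)\supset H^1(A,p^*(\cN\otimes P))=H^0(E,\cN\otimes P)\neq0.$$
By (\ref{HL}), there is a nonzero $\alpha_P\in H^0(\Omega^2_{X'}\otimes Q\otimes P)$.

The groups $H^2(F,Q)$, with $Q$ regarded as a local system, form a local system $\mathbb H$ on the open set of $E$ over which $h$ is smooth. If $\alpha_P$ pulls back nontrivially to the general fiber, it defines a nonzero flat section of $\mathbb H\otimes P$. Then $P^{-1}$ is a composition factor of $\mathbb H$, which can happen for only finitely many $P$. For all other $P$, the form $\alpha_P$ is a section of $h_*(\cG\otimes Q)\otimes P$.

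A vector bundle on $E$ with no subbundle of positive degree has sections after only finitely many twists of degree zero. Hence Theorem \ref{2forms} applies.
\end{proof}

\begin{prop}\label{chi1}
If $\chi(\cV)>0$, then $K^3\geq6$.
\end{prop}

\begin{proof}
For $g\geq3$ this follows from Theorem \ref{known}(2). Assume $g=2$.

Choose a sequence of point blow-ups $\nu\colon A'\to A$ such that $\cW:=\nu^*\cV/\text{torsion}$ is locally free. Then $\cW$ is nef. Locally over $A$ it is a quotient of a trivial bundle, so $R^1\nu_*\cW=0$. Also $\cV$ has finite colength in $\nu_*\cW$. Therefore $\chi(\cW)\geq\chi(\cV)\geq1$.

After blowing up $X'$, the relative canonical map is a morphism $X'\to\bP(\cW)$ of degree $2$, and the pull-back of $\OO(1)$ is a subsheaf of $\omega_{X'}$. Write $c_i:=c_i(\cW)$. The Riemann--Roch formula on $A'$ gives
$$K^3\geq2(c_1^2-c_2)=4\chi(\cW)+2(K_{A'}\cdot c_1)+2c_2.$$
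Since $\cW$ is nef, both $(K_{A'}\cdot c_1)$ and $c_2$ are nonnegative integers. We are done unless
$$\chi(\cW)=1,\qquad(K_{A'}\cdot c_1)=0,\qquad c_2=0.$$
In that case $\cW$ is trivial on every exceptional curve and descends to $A$. Moreover $\cV=\nu_*\cW$. So $\cV$ is a nef vector bundle with $c_1(\cV)^2=2$ and $c_2(\cV)=0$.

By Theorem \ref{GV}(1), $\cV$ has a nonzero section. It gives an exact sequence
$$0\to\OO_A(D_1)\to\cV\to\mathcal I_\Sigma(D_2)\to0,$$
where $\Sigma$ is finite. The divisor $D_1$ is effective, hence nef, and $D_2$ is nef because $\cV$ is. From $c_2(\cV)=0$ we get $\Sigma=\emptyset$ and $(D_1\cdot D_2)=0$. Since $(D_1+D_2)^2=2$, one of $D_1,D_2$ is ample and the other is numerically trivial. Thus $H^1(A,D_1-D_2)=0$ and the sequence splits.

The numerically trivial summand of $\cV$ is torsion, by Theorem \ref{GV}(1). Take an isogeny $\tilde A\to A$ which trivializes it, and let $\tilde X\to X'$ be the induced \'etale cover. With $\tilde\cV$ the pull-back of $\cV$, Koll\'ar's theorems give
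$$q(\tilde X)=h^2(\omega_{\tilde X})=h^2(\tilde\cV)+h^1(\OO_{\tilde A})\geq3.$$
So some 1-form is nonzero on the general fiber of $\tilde X\to\tilde A$, and $\tilde X$ has maximal Albanese dimension. Apply Theorem \ref{ineq}(3) to $\tilde X$ and divide by the degree of the cover. We get $K^3\geq12$.
\end{proof}

\subsection{The general case}

\begin{thm}\label{alb2} (=Theorem \ref{M1})
If $V$ is a nonsingular projective 3-fold of general type with Albanese dimension two, then $\Vol(V)\geq\max\{6,12(q(V)-2)\}$.
\end{thm}

\begin{proof}
Put $q:=q(V)$. After birational modifications, the Stein factorization of the Albanese map gives a fibration $V\to S$ onto a nonsingular minimal surface of maximal Albanese dimension, with $q(S)=q$.

\medskip
\noindent{\bf Case 1.} $\kappa(S)=2$.\\
Theorem \ref{ineq}(1) and (2) give $\Vol(V)\geq6\Vol(S)\geq12q$.

\medskip
\noindent{\bf Case 2.} $\kappa(S)=1$.\\
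The Albanese map of $S$ does not contract the fibers of the elliptic fibration $S\to B$. So all fibers are multiples of smooth curves, and $g(B)=q-1$. Moreover $S=(E\times C)/G$, where $G$ acts faithfully on the elliptic curve $E$ by translations, and faithfully on a curve $C$ of genus at least $2$ with $C/G=B$ (see \cite{Ser}).

The pull-back of $V$ to $E\times C$ is an \'etale cover of degree $|G|$. It is fibered over $C$ by irregular surfaces of general type. Theorem \ref{ineq}(1) and (2) give
$$\Vol(V)\geq6\cdot\frac{2g(C)-2}{|G|}=6\Big(2(q-2)+\sum_i\big(1-\tfrac1{m_i}\big)\Big),$$
where the $m_i$ are the branching orders of $C\to B$. This settles $q\geq3$. If $q=2$, then $C\to B$ is ramified. An abelian cover cannot have exactly one branch point, so the sum is at least $1$.

\medskip
\noindent{\bf Case 3.} $\kappa(S)=0$.\\
Here $S$ is an abelian surface and $q=2$. Apply Propositions \ref{chi0} and \ref{chi1}.
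\end{proof}

\section{\bf The Noether inequality for 1-forms}

\begin{thm}\label{q} (=Theorem \ref{M2})
Every nonsingular projective 3-fold $V$ of general type satisfies $\Vol(V)\geq6(q(V)-1)$.
\end{thm}

\begin{proof}
We may assume $q:=q(V)\geq2$. In Albanese dimension one, $V$ is fibered over a curve of genus $q$, and Theorem \ref{ineq}(1) gives $\Vol(V)\geq3(2q-2)$. In Albanese dimension two, apply Theorem \ref{alb2}. So let $V$ have maximal Albanese dimension. By Theorem \ref{known}(1), we may assume $q\geq4$. Fibrations below are taken on suitable nonsingular models.

\medskip
\noindent{\bf Case 1.} $V$ is fibered over an irregular curve or surface of general type.\\
We use Theorem \ref{ineq}(1) and (2). If the base is a curve of genus $b$ and the general fiber is $F$, then $q(F)\geq2$ and $q\leq b+q(F)$. Hence
$$\Vol(V)\geq12(b-1)q(F)\geq12(q-2).$$
If the base is a surface $S$ and the fibers have genus $g$, then $q\leq q(S)+g$. Hence
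$$\Vol(V)\geq12(g-1)q(S)\geq12(q-2).$$
Either bound is at least $6(q-1)$.

\medskip
\noindent{\bf Case 2.} There is no such fibration.\\
Let $Q+\Pic^0(A_1)$ be a component of $V^i(\omega_V)$ with $i>0$. The image of $V$ in $A_1$ generates $A_1$ and has dimension at most $3-i$. It must be all of $A_1$, since otherwise its Ueno fibration would put us in Case 1. Therefore
$$\dim V^i(\omega_V)\leq3-i\qquad(i>0).$$
By Theorems \ref{GV}(3) and \ref{ineq}(3), $\Vol(V)\geq12\chi(\omega_V)\geq12(q-3)$. This suffices unless $q=4$ and $\chi(\omega_V)=1$. In that situation we have to show $\Vol(V)\geq18$.

If $\dim V^i(\omega_V)<3-i$ for $i=1,2$, then $V$ is birational to a theta divisor by Theorem \ref{GV}(4). An irreducible theta divisor has canonical singularities \cite{EL}, so $\Vol(V)=24$.

Otherwise $V^{3-d}(\omega_V)$ has a component $Q+\Pic^0(A_1)$ of dimension $d\in\{1,2\}$. Let $\varphi\colon V\to Z$ be a nonsingular model of the Stein factorization of $V\to A_1$, with general fiber $F$. Put $\mathcal L:=R^{3-d}\varphi_*(\omega_V\otimes Q)$. By Koll\'ar's theorems and generic vanishing for higher direct images \cite{Hac},
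$$H^0(Z,\mathcal L\otimes P)=H^{3-d}(V,\omega_V\otimes Q\otimes P)\neq0$$
for general $P\in\Pic^0(A_1)$. So $Q|_F$ is trivial, and $\mathcal L$ is torsion free of rank one.

Let $n$ be the order of $Q$. The cyclic \'etale cover of $V$ defined by $Q$ is birationally fibered, with general fiber $F$, over a nonsingular variety $\tilde Z$ of degree $n$ over $Z$. The sheaf $\mathcal L$ is a summand of the direct image of $\omega_{\tilde Z}$. Apply Theorem \ref{ineq}(4) on a model of $Z$ where the pull-back of $\mathcal L$ is invertible modulo torsion. It gives $\Vol(\tilde Z)\geq n\cdot d!$. Theorem \ref{ineq}(1) now yields
$$\Vol(V)\geq3\cdot d!\cdot\Vol(F).$$

If $d=1$, then $Z$ is elliptic and $q(F)\geq3$. Thus $\Vol(F)\geq6$ and $\Vol(V)\geq18$.

If $d=2$, then $Z$ is not of general type and has no pencil of genus at least $2$, so $q(Z)=2$. The 1-forms of $V$ therefore restrict to a two-dimensional space on the curve $F$. If $g(F)=2$, the family would have constant Jacobian and trivial monodromy. By Torelli's theorem $V$ would be birational to $Z\times F$, which is not of general type. So $g(F)\geq3$ and $\Vol(V)\geq24$.
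\end{proof}

\end{document}
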